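# Dispersive estimates for charge transfer models with scaling-critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the $L^1\to L^\infty$ dispersive estimate for three-dimensional charge transfer models with large potentials in a scaling-critical class. No smoothness is required, and decay $|x|^{-2-\varepsilon}$ and singularities $|x|^{-2+\varepsilon}$ are allowed. The class is defined by a Kato norm that measures the distance to lines in the directions of the relative velocities. We also show that the ordinary Kato norm, which suffices for one potential, does not suffice for two, even when it is arbitrarily small.

## 1. Introduction

Let $n\ge3$ and $H_0=-\frac12\Delta$. Let $v_1,\dots,v_m\in\mathbb R^n$ be distinct and let $V_1,\dots,V_m$ be real. Denote by $U(t,s)$ the propagator of
$$i\partial_tu=H_0u+\sum_{j=1}^mV_j(x-v_jt)\,u .$$
Put $H_j=H_0+V_j$, $P_j=1_{[0,\infty)}(H_j)$, and
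$$G_j(t)\phi(x)=e^{iv_j\cdot x-i|v_j|^2t/2}\phi(x-v_jt),\qquad X=L^2+L^\infty,\qquad Y=L^1\cap L^2 .$$
Following [RSS], call $f\in L^2$ a *scattering state at time $s$* if
$$\langle U(t,s)f,G_j(t)\varphi\rangle\to0\quad(t\to+\infty)$$
for every $j$ and every eigenfunction $\varphi$ of $H_j$ with negative eigenvalue. As in [RSS], the input is a decay estimate for each stationary problem:
$$\|e^{-itH_j}P_j\|_{Y\to X}\le C\langle t\rangle^{-n/2},\qquad t\in\mathbb R.\tag{D}$$

### Previous results

Rodnianski, Schlag and Soffer [RSS] proved $\|U(t,0)f\|_X\lesssim\langle t\rangle^{-n/2}\|f\|_Y$ for scattering states. They assumed that the $V_j$ have compact support or sufficiently fast decay, and that $V_j,\nabla V_j\in L^\infty$. Cai [Ca] obtained the $L^1\to L^\infty$ bound under the further assumption $\widehat V_j\in L^1$. To my knowledge, this is the best pointwise estimate known for $n\geq3$.

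Later work includes Strichartz estimates [Ch, DSY], the one-dimensional theory [CM], and high-frequency estimates for other time-dependent potentials [SW].

Much more is known for one stationary potential in $\mathbb R^3$. Let $\mathcal K_0$ be the closure of $C_c^\infty$ in the Kato norm
$$\|V\|_{\mathcal K}=\sup_y\int\frac{|V(x)|}{|x-y|}\,dx .$$
The bound $\|e^{-itH_j}P_j\|_{1\to\infty}\lesssim|t|^{-3/2}$, and hence (D), holds in each of the following cases.

* $V_j\in L^p\cap L^q$ with $p<\frac32<q$, and zero is neither an eigenvalue nor a resonance (Goldberg [G]).
* $V_j\in\mathcal K_0$, and there is no eigenvalue or resonance in $[0,\infty)$ (Beceanu–Goldberg [BG]). If $\|V_j\|_{\mathcal K}$ is small, there are no eigenvalues or resonances at all.

Rodnianski and Schlag [RS] treated small time-dependent potentials under a scale-invariant condition. That condition excludes potentials travelling with different constant velocities.

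### New results

For $n=3$ define
$$\|V\|_*=\max_{1\le i,j\le m}\ \sup_{y\in\mathbb R^3}\int\frac{|V(x)|}{\operatorname{dist}\big(x,\;y+\mathbb R(v_i-v_j)\big)}\,dx ,$$
and let $\mathcal K_*$ be the closure of $C_c^\infty$ in this norm. The terms $i=j$ give the Kato norm, so $\mathcal K_*\subset\mathcal K_0$, with equality when $m=1$. The norm is invariant under translations and under the scaling $V\mapsto\lambda^2V(\lambda\,\cdot)$.

**Theorem 1.** *Suppose that either*

*(a) $n=3$ and $V_j\in\mathcal K_*\cap(L^{3/2}+L^\infty)$ for all $j$, or*

*(b) $n\ge3$ and $V_j,\widehat V_j\in L^1$ for all $j$.*

*Assume (D). Then there is $C$ such that*
$$\|U(t,s)f\|_\infty\le C(t-s)^{-n/2}\|f\|_1\tag{1.1}$$
*whenever $0\le s<t$ and $f\in Y$ is a scattering state at time $s$.*

*Moreover, there is an absolute $\varepsilon_0>0$ such that, in case (a), $\sum_j\|V_j\|_*\le\varepsilon_0$ implies (1.1) for all $s<t$ and all $f\in Y$, with an absolute constant.*

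The condition $V_j\in L^{3/2}+L^\infty$ is used only for the $L^2$ theory in Section 2. For any velocities, (a) includes finite sums of potentials of the following two types.

* $|V(x)|\le g(|x-x_0|)$, with $g$ nonincreasing and $\int_0^\infty rg(r)\,dr<\infty$. This follows from $\|1_{B_r}\|_*+\|1_{B_r}\|_{3/2}\lesssim r^2$ and the layer-cake formula.
* $V\in\dot W^{1,1}(\mathbb R^3)$. This follows from the Sobolev inequality and the planar Hardy inequality $\int_{\mathbb R^2}|F|/|y|\le\int_{\mathbb R^2}|\nabla F|$.

Combining Theorem 1 with [G] gives the following statement.

**Corollary 2.** *Let $n=3$ and $|V_j(x)|\le C\min(|x-x_j|^{-2+\varepsilon},|x-x_j|^{-2-\varepsilon})$ for some $\varepsilon>0$ and points $x_j$. If zero is neither an eigenvalue nor a resonance of any $H_j$, then (1.1) holds for scattering states.*

The decay exponent $2$ cannot be lowered, even for one repulsive potential [GVV]. Part (b) contains Cai's theorem in every dimension: it removes the gradient bound and replaces fast decay by integrability.

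In view of [BG], one might expect (a) to hold with $\mathcal K_0$ in place of $\mathcal K_*$. It does not, and even the weaker conclusion of [RSS] fails.

**Theorem 3.** *Let $n=3$, $v_1=0$, $v_2=e_1$, and $\varepsilon>0$. There are smooth real $V_1,V_2\in\mathcal K_0$ with $\|V_j\|_{\mathcal K}+\|V_j\|_\infty<\varepsilon$ such that*
$$\limsup_{t\to\infty}\,t^{29/20}\|U(t,0)\|_{Y\to X}>0 .$$

For small $\varepsilon$ these potentials satisfy (D), and every state is a scattering state. By uniform boundedness, some $f\in Y$ has $\sup_{t>0}t^{3/2}\|U(t,0)f\|_X=\infty$.

We treat only scalar models, and we do not decide whether (a) extends to all of $L^{3/2,1}$.

### Method

As in [RS], we estimate a Born series term by term. With several velocities there is no reduction to resolvents. Instead we use the convexity of the multiple-scattering phase in the collision times. A related convexity appears for classical point billiards in [FKM]. The main new tool is Lemma 5, which turns convexity into a bound with only exponential loss in the number of collisions.

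To pass to large potentials we use the cancellation identity of [JSS], and two ideas from [RSS]: local smoothing, and integrating the bound-state amplitudes from infinity. Isolating one bad Born term in a counterexample follows Goldberg and Visan [GV].

## 2. Preliminaries

Write $U_0(h)=e^{-ihH_0}$. Its kernel is $K_h(x'-x)$, where $K_h(x)=(2\pi ih)^{-n/2}e^{i|x|^2/(2h)}$. Fix $\beta\in C_c^\infty((-1,1))$ with $0\le\beta\le1$ and $\beta=1$ on $[-\frac12,\frac12]$, and put $\zeta=1-\beta$. If $F(z)=\int e^{i\xi\cdot z}d\mu(\xi)$, let $\|F\|_{\mathcal A}$ be the total variation of $\mu$.

Split $V_j=E_j+W_j$ into real potentials as follows.

* In case (a), take $W_j\in C_c^\infty$ with $\sum_j\|E_j\|_*\le\varepsilon_0$, where $\varepsilon_0$ is fixed in Section 4.
* In case (b), take $E_j=0$.

Put $E(t,x)=\sum_jE_j(x-v_jt)$ and $W(t,x)=\sum_jW_j(x-v_jt)$. The functions $b_j=|W_j|^{1/2}$ lie in $L^2\cap C_0$. Multiplication by $b_j$ maps $X\to L^2$ and $L^2\to Y$.

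The function $Q=\sum_j(|E_j|+|W_j|)$ lies in $L^{n/2}+L^\infty$. Approximation by $C_c^\infty$ shows that
$$\int_{|x-y|<1}Q(x)\,dx\to0\qquad(|y|\to\infty).\tag{2.1}$$

Call a real potential $Z(t,x)$ *dominated* if $|Z|\le\sum_{j=1}^mQ(x-y_j-u_jt)$ for some $y_j,u_j\in\mathbb R^n$. Its truncations $Z^N=\max(-N,\min(Z,N))$ satisfy $\sup_t\|Z-Z^N\|_{n/2}\to0$, uniformly over dominated $Z$.

The endpoint Strichartz estimates [KT] and the usual contraction argument therefore give a unitary propagator $U_Z$. On bounded intervals $I\ni s$,
$$\|U_Z(\cdot,s)f\|_{L^2(I;L^{2n/(n-2)})}\le C_{|I|}\|f\|_2,$$
uniformly in $Z$. Duhamel's formula holds in the form
$$\langle(U_Z-U_{Z'})(t,s)f,g\rangle=-i\int_s^t\langle(Z-Z')U_{Z'}(\tau,s)f,U_Z(\tau,t)g\rangle\,d\tau.\tag{2.2}$$
In particular, $U_{Z^N}(t,s)\to U_Z(t,s)$ in operator norm, uniformly in $Z$ and for bounded $|t-s|$.

**Lemma 4.** *Let $Z_k,Z$ be dominated, with $Z_k\to Z$ in $L^1_{\rm loc}(\mathbb R^{1+n})$. Then $U_{Z_k}(t,s)\to U_Z(t,s)$ strongly for all $t,s$. If also $f_k\rightharpoonup f$ in $L^2$, $b\in C_0(\mathbb R^n)$, and $I$ is a bounded interval, then*
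$$\int_I\|b\,(U_{Z_k}(\tau,0)f_k-U_Z(\tau,0)f)\|_2\,d\tau\to0 .$$

*Proof.* By the uniform approximation above, we may assume that the potentials are uniformly bounded. We may also assume $b\in C_c^\infty$. Strong convergence follows from (2.2) and dominated convergence.

The adjoints converge strongly too, so the difference of the two solutions tends weakly to zero for each $\tau$. Since $b\,1_{|\nabla|\le\Lambda}$ is compact, the contribution of frequencies at most $\Lambda$ tends to zero. The local smoothing estimate [CS] gives
$$\|b\,1_{|\nabla|>\Lambda}U_0(\tau)g\|_{L^2(I\times\mathbb R^n)}\lesssim\Lambda^{-1/2}\|g\|_2 .$$
By Duhamel's formula and Minkowski's inequality, the remaining frequencies contribute $O(\Lambda^{-1/2})$ uniformly in $k$. ∎

We also use two standard facts about $H_j$. Its negative spectrum consists of finitely many eigenvalues of finite multiplicity, by compactness of the zero-energy Birman–Schwinger operator. The corresponding eigenfunctions satisfy $|\varphi(x)|\le Ce^{-c|x|}$ [Si, §C.3].

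## 3. A multiple-scattering integral

All constants in this section are absolute. For $k\ge1$ and $s<t$, put
$$\Sigma=\{s<\tau_1<\dots<\tau_k<t\},\qquad \tau_0=s,\quad\tau_{k+1}=t,\qquad h_j=\tau_{j+1}-\tau_j\quad(0\le j\le k).$$

**Lemma 5.** *Let $\epsilon,d_0,\dots,d_k>0$, and let $\lambda,\ell_0,\dots,\ell_k$ be real affine functions on $\mathbb R^k$. Then*
$$\left|\int_\Sigma e^{i\lambda}\prod_{j=0}^k\zeta(h_j/\epsilon)\,h_j^{-3/2}\exp\Big(i\,\frac{d_j^2+\ell_j^2}{2h_j}\Big)d\tau\right|\le\frac{C^k}{(t-s)^{3/2}}\sum_{j_0=0}^k\prod_{j\ne j_0}\frac1{d_j}.$$

*Proof.* **Step 1: reduction.** Insert in each factor the partition of unity
$$1=\beta(h/d^2)+\sum_{l\ge1}\big[\beta\big(h/(4^ld^2)\big)-\beta\big(h/(4^{l-1}d^2)\big)\big].$$
For the piece with index $l\ge0$, put $D=2^ld$. This piece is supported in $h\le D^2$, and also in $h\ge D^2/8$ if $l\ge1$. Absorb $e^{i(d^2-D^2)/(2h)}$ and $\zeta(h/\epsilon)$ into it. We obtain a sum of integrals
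$$I=\int_\Sigma e^{i\Phi}\prod_jg_j(h_j)h_j^{-3/2}\,d\tau,\qquad\Phi=\lambda+\sum_j\Phi_j,\qquad\Phi_j=\frac{D_j^2+\ell_j^2}{2h_j},$$
where $\operatorname{supp}g_j\subset[\epsilon/2,D_j^2]$ and $|g_j^{(l)}(h)|\le C_lh^{-l}$.

Let $J$ be the set of indices $j$ for which $\operatorname{supp}g_j$ meets $[\frac{t-s}{k+1},t-s]$. It suffices to prove
$$|I|\le C^k(t-s)^{-3/2}\sum_{j_0\in J}\prod_{j\ne j_0}D_j^{-1}.\tag{3.1}$$
Indeed, the sums over $D_j$ for $j\ne j_0$ are geometric, and $j_0\in J$ for only $O(\log(k+2))$ values of $D_{j_0}$.

**Step 2: geometry of one factor.** Drop the index $j$ and set
$$L=(D,\ell)\in\mathbb R^2,\qquad w=L/h,\qquad p=Dh^{-1/2},\qquad q=D\ell/h .$$
On the support of $g$ we have $p\ge1$. Primes denote values at a second point $\tau'$. Define a linear map $M(\tau):\mathbb R^k\to\mathbb R^2$ by
$$M(\tau)(\tau'-\tau)=h^{-1/2}(L'-wh').$$
Expanding the square gives
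$$\Phi_j(\tau')-\Phi_j(\tau)-\nabla\Phi_j(\tau)\cdot(\tau'-\tau)=\frac{h'}2|w'-w|^2=\frac h{2h'}|M(\tau)(\tau'-\tau)|^2.\tag{3.2}$$

Define $r\geq0$ by
$$r^2=(h+h')|w-w'|^2=(p^{-2}+p'^{-2})\big[(p^2-p'^2)^2+(q-q')^2\big].\tag{3.3}$$
For $p,p'\ge1$ this implies
$$|p-p'|\le r,\qquad|q-q'|\le r\min(p,p'),\qquad\max(h/h',h'/h)\le1+r.\tag{3.4}$$
Consequently,
$$|M(\tau)(\tau'-\tau)|\le r\sqrt{1+r}.\tag{3.5}$$

For integers $a\ge1$ and $b$, define the *cell*
$$\mathcal C_{a,b}=\{(p,q):p\ge1,\ |p-a|<1,\ |q/a-b|<1\}.$$
On this cell $\frac12\le p/a\le2$. Fix $(p',q')$ with $p'\ge1$. If $r\le R$ at some point of $\mathcal C_{a,b}$, then (3.4) gives $|a-p'|\le R+1$ and $|b-q'/a|\le2R+1$. There are $O((1+R)^2)$ such cells. Hence
$$\sum_{a,b}\ \sup_{(p,q)\in\mathcal C_{a,b}}e^{-r^2}\le C.\tag{3.6}$$

**Step 3: one configuration of cells.** Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_{a\in\mathbb Z}\chi(\cdot-a)=1$. Insert $\sum_{a,b}\chi(p-a)\chi(q/a-b)$ in every factor. Then $I=\sum_\nu I_\nu$, where a *configuration* $\nu$ assigns one cell to each $j$.

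Discard configurations whose integrand vanishes identically. For each remaining $\nu$, choose a point $\tau^\nu$ where the integrand is nonzero. In this step, unprimed quantities are evaluated at $\tau^\nu$.

Write $\tau'=\tau^\nu+z$. For one factor, put $y=Mz\in\mathbb R^2$ and $\kappa=1-y_1/p$. Then
$$h'=\kappa h,\qquad p'=p\kappa^{-1/2},\qquad q'=q+py_2/\kappa .$$
By (3.2), the $j$th factor equals $h^{-3/2}e^{i\Phi_j+i\nabla\Phi_j\cdot z}A_j(M_jz)$, where
$$A_j(y)=\kappa^{-3/2}g(\kappa h)\,\chi(p\kappa^{-1/2}-a)\,\chi\Big(\frac{q+py_2/\kappa}a-b\Big)e^{i|y|^2/(2\kappa)},$$
extended by zero to $\kappa\le0$.

On the support of $A_j$, the points $(p,q)$ and $(p',q')$ lie in the same cell. Hence $\frac19\le\kappa\le9$, $|y_1|\le24$ and $|y_2|\le36$. Since $p\ge1$ and $p/a\le2$, each derivative of $A_j$ is bounded by an absolute constant. We can therefore write
$$A_j(y)=e^{-|y|^2/2}\int_{\mathbb R^2}B_j(\xi_j)e^{-i\xi_j\cdot y}\,d\xi_j,\qquad|B_j(\xi_j)|\le C\langle\xi_j\rangle^{-11}.$$

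Let $\mathbf M=(M_0,\dots,M_k):\mathbb R^k\to\mathbb R^{2k+2}$ and $\Gamma=\mathbf M^T\mathbf M$. Choose $j_0$ with $h_{j_0}$ maximal, so that $j_0\in J$. The first component of $M_j$ is $-D_jh_j^{-3/2}\,dh_j$, and $(h_j)_{j\ne j_0}$ are volume-preserving coordinates. Thus
$$\det\Gamma\ge\prod_{j\ne j_0}D_j^2h_j^{-3}.\tag{3.7}$$
The integral in $z$ is now Gaussian:
$$\int_{\mathbb R^k}e^{-|\mathbf Mz|^2/2+i(\nabla\Phi-\mathbf M^T\xi)\cdot z}dz=\frac{(2\pi)^{k/2}}{\sqrt{\det\Gamma}}\,e^{-|\omega|^2/2},\qquad\omega=\mathbf M\Gamma^{-1}(\nabla\Phi-\mathbf M^T\xi).$$

Choose positive integers $N_0^\nu,\dots,N_k^\nu$ of minimal product for which there is a representation
$$\nabla\Phi(\tau^\nu)=\sum_jM_j(\tau^\nu)^T\theta_j,\qquad|\theta_j|\le N_j^\nu.\tag{3.8}$$
For every $\xi$, the vector $\theta=\xi+\omega$ solves the equation in (3.8). Hence $\prod_jN_j^\nu\le\prod_j4\langle\xi_j\rangle\langle\omega_j\rangle$, and so
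$$e^{-|\omega|^2/2}\prod_j\langle\xi_j\rangle^{-8}\le C^k\prod_j(N_j^\nu)^{-8}.$$
Integrate in $\xi$, and use (3.7) and $h_{j_0}\ge(t-s)/(k+1)$. This gives
$$|I_\nu|\le C^k(t-s)^{-3/2}\prod_{j\ne j_0}D_j^{-1}\prod_j(N_j^\nu)^{-8}.\tag{3.9}$$

**Step 4: counting by convexity.** We claim that for any positive integers $N_0,\dots,N_k$,
$$\#\{\nu:N_j^\nu=N_j\text{ for all }j\}\le C^k\prod_jN_j^6.\tag{3.10}$$
Since $\sum_N N^{-2}<\infty$, (3.9) and (3.10) imply (3.1).

Colour each such configuration by recording, for every $j$, the following data at $\tau^\nu$:
$$a_j\bmod300N_j^2,\qquad b_j\bmod300N_j^2,\qquad\lfloor N_j(p_j-a_j)\rfloor,\qquad\lfloor N_j(q_j/a_j-b_j)\rfloor .$$
There are at most $C^k\prod_jN_j^6$ colours. Let $\nu,\nu'$ have the same colour, and let $r_j$ be given by (3.3) at $\tau=\tau^\nu$ and $\tau'=\tau^{\nu'}$.

* If their $j$th cells differ, (3.4) gives $r_j\ge(300N_j^2-2)/2\ge128N_j^2$.
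* If their $j$th cells coincide, then $|p_j-p_j'|\le1/N_j$ and $|q_j-q_j'|\le a_j/N_j$. So (3.3) gives $r_j\le C/N_j$.

In both cases $4N_jr_j\sqrt{1+r_j}\le\frac12r_j^2+C$.

Add (3.2) to the same identity with $\tau$ and $\tau'$ exchanged, and sum over $j$. Then apply (3.8) and (3.5) at both points:
$$\sum_jr_j^2=2\big(\nabla\Phi(\tau')-\nabla\Phi(\tau)\big)\cdot(\tau'-\tau)\le\sum_j4N_jr_j\sqrt{1+r_j}\le\frac12\sum_jr_j^2+Ck .$$
Thus $\sum_jr_j^2\le Ck$. Fix $\nu'$. By (3.6), the number of configurations of its colour is at most
$$e^{Ck}\sum_\nu\prod_je^{-r_j^2}\le C^k .$$
This proves (3.10) and the lemma. ∎

## 4. A small potential plus a short-lived large one

**Proposition 6.** *There is an absolute choice of $\varepsilon_0$ for which the following holds. Let $s<t$, and let $\eta:\mathbb R\to[0,1]$ vanish on $(s+1,t-1)$. Suppose that $\|\eta\|_{\mathcal A}\sum_j\|W_j\|_{\mathcal A}\le A$. Then*
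$$\|U_{E+\eta W}(t,s)\|_{1\to\infty}\le C(n,A)(t-s)^{-n/2}.$$

The vanishing condition is empty if $t-s\le2$, and it passes to subintervals of $[s,t]$. It is essential that $\varepsilon_0$ does not depend on $A$. Taking $W=0$ proves the last assertion of Theorem 1.

*Proof.* **Step 1: the propagator $S=U_{\eta W}$.** Consider operator families $T(\sigma',\sigma)$, defined for $s\le\sigma<\sigma'\le t$, with kernels
$$T(\sigma',\sigma;x',x)=\int K_h(x'-x-y)\,e^{i\lambda(\sigma',\sigma,x',x)}\,d\mu(y,\lambda),\qquad h=\sigma'-\sigma.\tag{4.1}$$
Here $\lambda$ ranges over real linear forms, and $\mu$ is a finite complex measure independent of $\sigma',\sigma,x',x$. Let $[T]$ be the infimum of $\|\mu\|$. Clearly $[a(h)T]\le\|a\|_{\mathcal A}[T]$.

Write $\eta W=\int e^{i(\omega\tau+\xi\cdot x)}d\mu_0(\omega,\xi)$ with $\|\mu_0\|\le A$. In the $N$th Dyson term of $S$, write the interaction times as $\sigma+\theta_lh$, where $0<\theta_1<\dots<\theta_N<1$. By Gaussian integration, the kernel of this term is $(-ih)^NK_h(x'-x)$ times the integral of
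$$\exp\Big(i\sum_l\big[\omega_l(\sigma+\theta_lh)+\xi_l\cdot(x+\theta_l(x'-x))\big]-\frac{ih}2\sum_{l,l'}\big(\min(\theta_l,\theta_{l'})-\theta_l\theta_{l'}\big)\xi_l\cdot\xi_{l'}\Big)$$
against $d\theta\,d\mu_0^{\otimes N}$. This measure has mass at most $A^N/N!$, and the phase is linear in $(\sigma',\sigma,x',x)$.

By scaling and the embedding $H^1(\mathbb R)\subset\mathcal A$, we have $\|h^N\beta(h/\delta)\|_{\mathcal A}\le C(N+1)\delta^N$. Summing over $N$ gives
$$[\beta(h/\delta)S]\le Ce^{2A\delta}\qquad(\delta>0),\tag{4.2}$$
with $C$ absolute.

If $h\ge2$, then $\eta$ vanishes on $(\sigma+1,\sigma'-1)$, so
$$S(\sigma',\sigma)=\big(S(\sigma',\sigma'-1)U_0(-1)\big)\,U_0(h)\,\big(U_0(-1)S(\sigma+1,\sigma)\big).$$
Expand the outer factors in Dyson series. Each operator $U_0(-r)e^{i\xi\cdot x}U_0(r)$ is a unimodular constant times a modulation times a translation [JSS]. Hence the right factor is an integral of operators
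$$e^{i\omega\sigma}\times\text{modulation}\times\text{translation}$$
against a measure of mass at most $e^A$ that is independent of $\sigma$. The same holds for the left factor, with $\sigma'$. Therefore $[\zeta(h/4)S]\le Ce^{2A}$.

Together with (4.2), this gives $[S]\le Ce^{8A}$. The proposition follows when $E=0$, and so in case (b).

**Step 2: adding $E$.** Now $n=3$. By truncation and Lemma 4, we may assume that the $E_j$ are bounded and compactly supported. Then $U_{E+\eta W}(t,s)=S(t,s)+\sum_{k\ge1}(-i)^kT_k$ in the $L^2$ operator norm, where
$$T_k=\int_\Sigma S(t,\tau_k)E(\tau_k)\cdots E(\tau_1)S(\tau_1,s)\,d\tau .$$

Put $\delta=1/(1+A)$ and split $S=S'+S''$, with
$$S'=\beta(h/\delta)S+\zeta(h/\delta)U_0,\qquad S''=\zeta(h/\delta)(S-U_0).$$
By Step 1, $[S']\le C$ with $C$ absolute, and $[S'']\le C(A)$. Moreover, $S''(\sigma',\sigma)$ vanishes unless $h\ge\delta/2$ and either $\sigma<s+1$ or $\sigma'>t-1$. So a nonzero product in the expansion of $T_k$ contains at most $4/\delta+2$ factors $S''$. The measures in (4.1), multiplied together and summed over these products, have total mass at most $C'(A)C^k$.

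Insert $\prod_j\zeta(h_j/\epsilon)$ into the integral defining $T_k$. The resulting operator tends to $T_k$ as $\epsilon\to0$, and its kernel is an absolutely convergent integral.

Fix the endpoints $x_0,x_{k+1}$ of the kernel and the parameters $(y_j,\lambda_j)$ from (4.1). At each time $\tau_j$, choose one summand $E_{i_j}$ of $E$. Write the $j$th spatial variable as $\gamma_j(\tau_j)$, where
$$\gamma_j(\tau)=z_j+v_{i_j}\tau\quad(1\le j\le k),\qquad\gamma_0(\tau)=x_0+v_1(\tau-s),\qquad\gamma_{k+1}(\tau)=x_{k+1}+v_1(\tau-t).$$
Let $R_j=\gamma_{j+1}-\gamma_j-y_j$ and $d_j=\min_{\tau\in\mathbb R}|R_j(\tau)|$. Then $|R_j(\tau_j)|^2=d_j^2+\ell_j^2$ with $\ell_j$ real and affine. Hence
$$\frac{|\gamma_{j+1}(\tau_{j+1})-\gamma_j(\tau_j)-y_j|^2}{2h_j}=\frac{|R_j(\tau_j)+\dot\gamma_{j+1}h_j|^2}{2h_j}=\frac{d_j^2+\ell_j^2}{2h_j}+\text{an affine function of }\tau .$$
For almost every $z$ all $d_j$ are positive, so Lemma 5 bounds the integral in $\tau$.

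As a function of either adjacent variable $z_j$ or $z_{j+1}$, the number $d_j$ is the distance to a translate of some $\mathbb R(v_i-v_{i'})$. Integrate first in $z_{j_0},z_{j_0-1},\dots,z_1$, and then in $z_{j_0+1},\dots,z_k$. This gives
$$\int\prod_{j=1}^k|E_{i_j}(z_j)|\prod_{j\ne j_0}d_j^{-1}\,dz\le\prod_{j=1}^k\|E_{i_j}\|_* .$$
Summing over the choices and letting $\epsilon\to0$, we obtain
$$\|T_k\|_{1\to\infty}\le C'(A)(C\varepsilon_0)^k(t-s)^{-3/2}$$
with $C$ absolute. Choose $\varepsilon_0=1/(2C)$. ∎

## 5. Proof of Theorem 1

Constants may now depend on the potentials and velocities. Proposition 6 with $\eta=0$, unitarity and duality give
$$\|U_E(t,s)\|_{Y\to X}\lesssim\langle t-s\rangle^{-n/2}\qquad(t,s\in\mathbb R).\tag{5.1}$$
By Galilean invariance, the same bound holds for the group generated by $H_j'=H_0+E_j$. Write $b_j(t)=b_j(\cdot-v_jt)$.

### Decoupling at large times

For $L\ge1$, $T\in\mathbb R$, $1\le j\le m$ and $\|g\|_2\le1$, define the backward solution
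$$\psi(h)=U_{E+1_{[T-L,T]}W}(T-h,T)\,G_j(T)P_j(b_jg),\qquad h\ge0.\tag{5.2}$$

**Lemma 7.** *We have $\|\psi(h)\|_X\le C_L\langle h\rangle^{-n/2}$, uniformly in $T$ and $g$. For every $L'>L$,*
$$\limsup_{T\to\infty}\ \sup_{\|g\|_2\le1}\int_L^{L'}\sum_i\|b_i(T-h)\psi(h)\|_2\,dh\le CL^{-1/2},$$
*where $C$ is independent of $L$ and $L'$.*

*Proof.* The functions $P_j(b_jg)$ are bounded in $Y$. By unitarity, $\|W(T-h)\psi(h)\|_Y\lesssim1$. The first claim follows from (5.1) and Duhamel's formula relative to $U_E$.

For the second claim, take any sequences $T_k\to\infty$ and $\|g_k\|_2\le1$. After passing to a subsequence, $g_k\rightharpoonup g$. Put $\phi_k=P_j(b_jg_k)$ and $\phi=P_j(b_jg)$.

Fix $i$. In the frame of the $i$th potential,
$$G_i(T_k-h)^{-1}\psi_k(h)=U_{Z_k}(-h,0)\,G_i(T_k)^{-1}G_j(T_k)\phi_k,$$
where
$$Z_k(\tau,x)=\sum_l\big(E_l+1_{[-L,0]}(\tau)W_l\big)\big(x-(v_l-v_i)(T_k+\tau)\big).$$
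By (2.1), $Z_k\to E_i+1_{[-L,0]}W_i$ in $L^1_{\rm loc}$.

If $i=j$, the initial data converge weakly to $\phi$. If $i\ne j$, they converge weakly to zero: the $\phi_k$ have uniformly small $L^2$ tails, and they are translated by $(v_j-v_i)T_k$. By Lemma 4, the integral in the statement converges to
$$\int_L^{L'}\|b_j\,e^{i(h-L)H_j'}e^{iLH_j}\phi\|_2\,dh .$$
For $h\ge L$,
$$e^{i(h-L)H_j'}e^{iLH_j}\phi=e^{ihH_j'}\phi+i\int_0^Le^{i(h-r)H_j'}W_je^{irH_j}\phi\,dr .$$
By (5.1) and (D), the $X$ norm of this function is at most
$$C\langle h\rangle^{-n/2}+C\int_0^h\langle h-r\rangle^{-n/2}\langle r\rangle^{-n/2}dr\lesssim\langle h\rangle^{-n/2},$$
independently of $L$. Integrating over $h\ge L$ finishes the proof. ∎

### Reduction to local decay

Let $s\ge0$, and let $f\in Y$ be a scattering state at time $s$ with $\|f\|_1=1$. Put
$$u(t)=U(t,s)f,\qquad u^\flat(t)=U_{E+\beta(\cdot-s)W}(t,s)f,\qquad w=u-u^\flat .$$
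Proposition 6 gives $\|u^\flat(t)\|_\infty\lesssim(t-s)^{-n/2}$. The function $w$ solves
$$i\partial_tw=(H_0+E+W)w+F,\qquad w(s)=0,\qquad F(t)=\zeta(t-s)W(t)u^\flat(t),$$
and $\|F(t)\|_Y\lesssim\langle t-s\rangle^{-n/2}$. By unitarity $\|w(t)\|_2\lesssim1$, so
$$\mathcal N(t):=\sum_j\|b_j(t)w(t)\|_2\lesssim1.\tag{5.3}$$

For fixed $t$, take $\eta(\tau)=1-\zeta(\tau-s)\zeta(t-\tau)$. Its $\mathcal A$ norm is bounded independently of $s$ and $t$, and
$$u(t)=U_{E+\eta W}(t,s)f-i\int_s^tU_{E+\eta W}(t,\tau)\,\zeta(t-\tau)\big[F(\tau)+\zeta(\tau-s)W(\tau)w(\tau)\big]d\tau .$$
Proposition 6 yields
$$\|u(t)\|_\infty\lesssim(t-s)^{-n/2}+\int_s^t\langle t-\tau\rangle^{-n/2}\mathcal N(\tau)\,d\tau.\tag{5.4}$$
It therefore suffices to prove $\mathcal N(t)\lesssim\langle t-s\rangle^{-n/2}$.

For $0<\delta<1$, set
$$\rho(t)=\langle t-s\rangle^{-n/2}+\delta,\qquad\mathcal M=\sup_{t\ge s}\mathcal N(t)/\rho(t).$$
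By (5.3), $\mathcal M$ is finite. We will bound it independently of $\delta$, $s$ and $f$. From (5.4),
$$\|u(t)\|_\infty\lesssim(1+\mathcal M)\rho(t)\qquad(t\ge s+1).\tag{5.5}$$

We have $\|b_j(t)w(t)\|_2=\sup_{\|g\|_2\le1}|\langle w(t),G_j(t)(b_jg)\rangle|$. The function $b_jg$ is $P_j(b_jg)$ plus a combination of finitely many eigenfunctions with bounded coefficients. We treat the two parts separately.

### The bound-state part

Let $H_j\varphi=\lambda\varphi$ with $\lambda<0$, and put $a(t)=\langle u(t),e^{-i\lambda t}G_j(t)\varphi\rangle$. By (2.2), for $t'>t$,
$$|a(t')-a(t)|\le\int_t^{t'}\|u(\tau)\|_\infty\,e_\varphi(\tau)\,d\tau,\qquad e_\varphi(\tau)=\sum_{i\ne j}\int|V_i(x)|\,|\varphi(x-(v_j-v_i)\tau)|\,dx .$$
Exponential decay of $\varphi$ gives
$$\int_{\mathbb R}e_\varphi\,d\tau\lesssim\sum_{i\ne j}\int|V_i(x)|\,e^{-c\operatorname{dist}(x,\mathbb R(v_j-v_i))}dx .$$
This is finite, since $\|V_i\|_*<\infty$ in case (a) and $V_i\in L^1$ in case (b).

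Because $f$ is a scattering state, $a(t')\to0$. Let $\mathcal E(t)$ be the sum of $\int_t^\infty e_\varphi$ over orthonormal bases of the bound states of all the $H_j$. Then $\mathcal E(t)\to0$. Since $\rho$ is decreasing, (5.5) and the bound on $u^\flat$ give, for these $\varphi$,
$$|\langle w(t),G_j(t)\varphi\rangle|\le C\big(1+\mathcal M\,\mathcal E(t)\big)\rho(t)\qquad(t\ge s+1).\tag{5.6}$$

### The continuous part

Let $L'>L\geq1$ and $t-s\ge2L'$. Take $\psi$ as in (5.2) with $T=t$. Duhamel's formula gives
$$\langle w(t),G_j(t)P_j(b_jg)\rangle=-i\int_s^t\langle F(\tau),\psi(t-\tau)\rangle\,d\tau-i\int_s^{t-L}\langle W(\tau)w(\tau),\psi(t-\tau)\rangle\,d\tau .$$
By Lemma 7, the first integral is at most $C_L\rho(t)$ in modulus. The second integrand is bounded by $\mathcal N(\tau)\sum_i\|b_i(\tau)\psi(t-\tau)\|_2$. We split its range into three parts.

1. On $[s,s+L']$, (5.3) and Lemma 7 give a contribution at most $C_{L,L'}\rho(t)$.
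2. On $[s+L',t-L']$, the contribution is at most
$$C_L\mathcal M\int_{s+L'}^{t-L'}\langle t-\tau\rangle^{-n/2}\rho(\tau)\,d\tau\le C_L(L')^{-1/2}\mathcal M\rho(t).$$
3. On $[t-L',t-L]$ we have $\rho(\tau)\le2^{n/2}\rho(t)$. By Lemma 7, the contribution is at most $CL^{-1/2}\mathcal M\rho(t)$ once $t$ exceeds a number depending on $L$ and $L'$.

Since $t\ge t-s$, these bounds and (5.6) show that for $t-s\ge T_0(L,L')$,
$$\mathcal N(t)/\rho(t)\le C_{L,L'}+\big(CL^{-1/2}+C_L(L')^{-1/2}+C\mathcal E(t)\big)\mathcal M .$$
Choose $L$, then $L'$, and then $T_0$, so large that the coefficient of $\mathcal M$ is at most $\frac12$. For $t-s\le T_0$, (5.3) gives $\mathcal N(t)/\rho(t)\le C\langle T_0\rangle^{n/2}$.

Thus $\mathcal M\le C+\mathcal M/2$, with $C$ independent of $\delta$, $s$ and $f$. Let $\delta\to0$ and apply (5.4). This proves Theorem 1. ∎

## 6. Proof of Theorem 3

The two potentials will be long thin tubes that slide through each other. Their second-order interaction behaves like the product of the two profiles. Along a suitable space-time curve, this product can cancel the free phase to second order.

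Write $x=(x_1,x')$ and $\phi=e^{-|x|^2/2}$. Let $R$ be large, and put $L=R^{3/5}$ and $N=R^{1/120}$. Constants are independent of $R$. We first construct real $V_1,V_2\in C_c^\infty$ with
$$\|V_j\|_\infty+\|V_j\|_{\mathcal K}\lesssim N^{-1}\log R,\qquad|\langle U(R,0)\phi,\phi\rangle|\gtrsim R^{-29/20}.\tag{6.1}$$

Let $\mathcal T=\{|x'|\le1\}$. Two-dimensional dispersion and unitarity in $x_1$ give
$$\|1_{\mathcal T}U_0(h)1_{\mathcal T}\|_{2\to2}+\|1_{\mathcal T}U_0(h)\phi\|_2\lesssim\langle h\rangle^{-1}.\tag{6.2}$$

Fix a real nonzero $\omega\in C_c^\infty(\{|x'|<1\})$ and set
$$\chi_l(x')=N^{-2l}\big((\tfrac12\Delta)^{60-l}\omega\big)(Nx'),\qquad0\le l\le60 .$$
Then $\frac12\Delta\chi_l=\chi_{l-1}$, $\chi_0=O(1)$ and $\chi_{60}=O(R^{-1})$. Integration by parts gives $\int\chi_0\chi_1=-c_0N^{-4}$ with $c_0>0$. For $l\ge2$ we have $\int\chi_0\chi_l=O(N^{-6})$.

We take $V_1=\epsilon_1\chi_0(x')f(x_1)$ and $V_2=\epsilon_2\chi_0(x')g(x_1)$. In space-time formulas, $f$ means $f(x_1)$ and $g$ means $g(x_1-\tau)$. Put
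$$u(\tau)=U_0(\tau)\phi=(1+i\tau)^{-3/2}e^{-|x|^2/(2(1+i\tau))},\qquad w(\tau)=\overline{u(R-\tau)} .$$
Let $u^0,w^0$ be their restrictions to $x'=0$. Let $u_f$ solve $(i\partial_\tau-H_0)u_f=\chi_0fu$ with $u_f(0)=0$, and define $u_g$ in the same way. The coefficient of $\epsilon_1\epsilon_2$ in $\langle U(R,0)\phi,\phi\rangle$ is the complex-bilinear form
$$B(f,g)=-i\int_0^R\langle\chi_0(gu_f+fu_g),w\rangle\,d\tau .$$

**Step 1: matching the phase.** Let
$$k(\tau)=\tau^{-1}+(R-\tau)^{-1},\qquad\Theta=\tfrac12x_1^2k(\tau).$$
In the coordinates $y=x_1$, $z=x_1-\tau$,
$$\partial_y\partial_z\Theta=-x_1k'-\tfrac12x_1^2k'' .$$
This vanishes on the curve $x_1=-2k'/k''=R\gamma(\tau/R)$. The function $\gamma$ is independent of $R$, with $\gamma(\frac12)=0$ and $\gamma'(\frac12)=-2$.

Fix a nondegenerate compact interval $J\subset(\frac25,\frac12)$ on which $\gamma'\le-1$ and $0<\gamma<\frac1{10}$. Choose $\asymp R/L$ times in $RJ$, spaced $3L$ apart, and let $(y_\nu,z_\nu)$ be the corresponding points of the curve. The $y_\nu$ are $3L$-separated, and so are the $z_\nu$.

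The second-order Taylor polynomial of $\Theta$ at $(y_\nu,z_\nu)$ has no mixed term. Write it as $p_\nu(y)+q_\nu(z)$, and define
$$f_\nu(y)=\beta\Big(\frac{y-y_\nu}L\Big)e^{-ip_\nu(y)},\qquad g_\nu(z)=\beta\Big(\frac{z-z_\nu}L\Big)e^{-iq_\nu(z)} .$$
Each derivative of these functions is $O(1)$.

On the support of $f_\nu g_\nu$, the Taylor remainder is $O(L^3/R^2)=o(1)$. On the same set, the formula for $u$ gives $u^0\overline{w^0}=R^{-3}(c_\nu+O(L/R))e^{i\Theta}$, with constants $|c_\nu|\asymp1$. Hence
$$\Big|\iint f_\nu g_\nu u^0\overline{w^0}\,dx_1d\tau\Big|\gtrsim L^2R^{-3}.\tag{6.3}$$

**Step 2: the interaction is almost local.** Let $F$ be $f_\nu$ or $g_\nu$. On its support, for $0\le\tau\le R$, both $|x_1|+\tau$ and $|x_1|+R-\tau$ are $\gtrsim R$. By the formula for $u$, on this set and for $|x'|\le1$,
$$|\partial^\alpha_{\tau,x_1}u^0|+|w|\lesssim_\alpha R^{-3/2},\qquad|u-u^0|+|w-w^0|\lesssim R^{-5/2}.$$

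Put $\mathcal D=i\partial_\tau+\frac12\partial_{x_1}^2$ and
$$\tilde u_F=\sum_{l=1}^{60}\chi_l\,(-\mathcal D)^{l-1}(Fu^0).$$
Applying $i\partial_\tau-H_0=\mathcal D+\frac12\Delta_{x'}$ produces a telescoping sum, so
$$(i\partial_\tau-H_0)(u_F-\tilde u_F)=\chi_0F(u-u^0)+\chi_{60}(-\mathcal D)^{60}(Fu^0).$$
The right side is supported in $\mathcal T$ and has $L^2_x$ norm $O(L^{1/2}R^{-5/2})$. The initial value $\tilde u_F(0)$ is exponentially small in $R$. By (6.2),
$$\|1_{\mathcal T}(u_F-\tilde u_F)(\tau)\|_2\lesssim L^{1/2}R^{-5/2}\log R\qquad(0\le\tau\le R).$$

Also $\|\chi_0Fw(\tau)\|_2\lesssim L^{1/2}R^{-3/2}$. So replacing $u_F$ by $\tilde u_F$ in $B(f_\nu,g_\nu)$ costs $O(LR^{-3}\log R)$. The remaining integrand is supported in a region of $(\tau,x_1)$-area $O(L^2)$, so replacing $w$ by $w^0$ costs $O(L^2R^{-4})$. Integrating in $x'$, we find
$$B(f_\nu,g_\nu)=2ic_0N^{-4}\iint f_\nu g_\nu u^0\overline{w^0}\,dx_1d\tau+O\big(N^{-6}L^2R^{-3}+LR^{-3}\log R\big).$$
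By (6.3), the main term dominates. Summing over $\nu$ gives
$$\sum_\nu|B(f_\nu,g_\nu)|\gtrsim N^{-4}LR^{-2}=N^{-4}R^{-7/5}.$$

**Step 3: proof of (6.1).** Choose unimodular $a_\nu$ with $a_\nu B(f_\nu,g_\nu)>0$. For independent random signs $\sigma_\nu$,
$$\mathbb E\,B\Big(\sum_\nu\sigma_\nu f_\nu,\sum_\nu\sigma_\nu a_\nu g_\nu\Big)=\sum_\nu|B(f_\nu,g_\nu)| .$$
Fix suitable signs and pass to real or imaginary parts. We obtain real $f,g\in C_c^\infty([-R,R])$ with $|f|,|g|\le1$ and $|B(f,g)|\gtrsim N^{-4}R^{-7/5}$.

For $|\epsilon_1|,|\epsilon_2|\le1/N$, the first bound in (6.1) holds. By (6.2), the Dyson term of order $l\geq1$ in $\langle U(R,0)\phi,\phi\rangle$ is at most $(CN^{-1}\log R)^l$. So the terms with $l>360$ sum to $O(R^{-2})$.

The other terms form a polynomial of degree at most $360$ in $(N\epsilon_1,N\epsilon_2)\in[-1,1]^2$. One of its coefficients is $N^{-2}B(f,g)$. All norms on this space of polynomials are equivalent. Hence, for some real $\epsilon_1,\epsilon_2$ in this range,
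$$|\langle U(R,0)\phi,\phi\rangle|\ge cN^{-6}R^{-7/5}-CR^{-2}\gtrsim R^{-29/20}.$$

**Step 4: one pair of potentials.** Let $V_j^{(k)}$ satisfy (6.1) with $R=R_k$. Choose $R_k$ increasing so fast that
$$\sum_k\big(\|V_j^{(k)}\|_\infty+\|V_j^{(k)}\|_{\mathcal K}\big)<\varepsilon,\qquad\sum_{l>k}\|V_j^{(l)}\|_\infty\le R_k^{-3}.$$
Set $V_j=\sum_kV_j^{(k)}(\cdot-s_ke_2)$ and $\phi_k=\phi(\cdot-s_ke_2)$, where the numbers $s_k\ge s_{k-1}+3$ are chosen inductively. These potentials are smooth and lie in $\mathcal K_0$.

Use (2.2) to compare $U(R_k,0)\phi_k$ with the evolution of $\phi_k$ under the $k$th pair alone. The pairs with $l>k$ contribute $O(R_k^{-2})$ in $L^2$. The contribution of the pairs with $l<k$ tends to zero as $s_k\to\infty$, by dominated convergence. Choose $s_k$ so that it is at most $R_k^{-2}$.

Then $|\langle U(R_k,0)\phi_k,\phi_k\rangle|\gtrsim R_k^{-29/20}$. Since $\|\phi_k\|_Y=\|\phi\|_Y$, Theorem 3 follows. ∎
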